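\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\zA}{\mathsf{A}}
\newcommand{\zB}{\mathsf{B}}
\newcommand{\zF}{\mathsf{F}}
\newcommand{\zG}{\mathsf{G}}
\newcommand{\zT}{\mathsf{T}}

\begin{document}

\title[Whitham Equations with Arbitrary Step Data]{Self-Similar Solutions of the Whitham Equations for the KdV Hierarchy with Arbitrary Step Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Whitham equations of the KdV equation of order $2m+1$ for every $m\ge2$ and every step initial function. For even $m$, the data that produce oscillations fall into the eight types found by Pierce and Tian for $m=2$, with explicit algebraic thresholds. For odd $m$, a single step can produce a two-phase zone, and we determine exactly when it does. Three phases never occur. We also prove that these Whitham solutions give the weak zero dispersion limit of smooth step-like solutions.
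\end{abstract}
\maketitle

\section{Introduction}

The KdV equation $u_t+6uu_x+\epsilon^2u_{xxx}=0$ is the case $m=1$ of the hierarchy
\begin{equation}\label{hier}
u_t+c_m\gamma\,u^mu_x+\dots+\epsilon^{2m}\pd_x^{2m+1}u=0,\qquad c_m=4^m(2m+1),\quad \gamma=4^{-m}\binom{2m}{m}.
\end{equation}
For small $\epsilon$, solutions develop rapid oscillations. Oscillations with $g$ phases are described by the Whitham equations \cite{ffm,lax}
\begin{equation}\label{whi}
u_{it}+c_m\,v_i(u_1,\dots,u_{2g+1})\,u_{ix}=0,\qquad i=1,\dots,2g+1,
\end{equation}
whose speeds are recalled in Section 2. For $g=0$ this is the Burgers type equation $u_t+c_m\gamma u^mu_x=0$. The value of $g$ at each point is selected by the Lax--Levermore minimization problem.

We consider the initial function
\begin{equation}\label{step}
u_0(x)=a\quad(x<0),\qquad u_0(x)=b\quad(x>0),\qquad a\ne b .
\end{equation}
Gurevich and Pitaevskii \cite{gur} solved this problem for $m=1$. For $m\ge2$ the system (\ref{whi}) loses strict hyperbolicity and genuine nonlinearity, and the answer depends on $b/a$ and on the sign of $a$. Pierce and Tian \cite{PT1} treated all steps for $m=2$ and found eight types, all with $g\le1$. In \cite{PT2} they treated all $m$ for the single step $a=1$, $b=0$. They noted that the key inequalities of \cite{PT1} fail for $m>2$, and they deferred the other steps. To our knowledge these have remained unclassified.

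In this paper we classify all steps for all $m\ge2$. The result depends on the parity of $m$.

For even $m$, the eight types persist and no others appear (Theorem \ref{even}). The thresholds $1/4$, $-2/3$, $1/4$, $2$ of \cite{PT1} are replaced by roots of explicit polynomials.

For odd $m$, the one-phase equations are not sufficient. There are numbers $\tau_1<\tau_3<0$ such that a two-phase zone occurs if and only if
$$a>0,\qquad \tau_1<b/a<\tau_3 .$$
There is then exactly one such zone, and we determine its neighbors (Theorem \ref{odd}). The step $a=6$, $b=1-\sqrt{10}$ for the seventh order KdV equation is an example. In particular, $g\le2$ throughout the hierarchy, and this bound is attained for every odd $m\ge3$.

The papers \cite{PT1,PT2} take the minimization problem as the description of the zero dispersion limit. We prove that it does give the weak limit of any smooth solution that approaches $a$ and $b$ rapidly (Theorem \ref{limit}). For $m=1$, finer asymptotics are known \cite{egkt}.

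Our method avoids estimates of elliptic integrals beyond the known ones for $m=1$. It rests on a bound for the number of real zeros of the polynomial that generates the speeds. Grava \cite{gra} bounded the genus for KdV with smooth data by counting zeros. Here the homogeneity of (\ref{hier}) yields a bound that does not depend on $m$.

The paper is organized as follows. Section 2 studies the speeds. Section 3 solves the minimization problem and lists the possible zones. Sections 4 and 5 classify the steps for even and odd $m$. Section 6 treats the zero dispersion limit.

\section{The Whitham Equations}

Put $y=x/(c_mt)$. A \emph{configuration} consists of a real number $y$ and \emph{edges} $u_1>\dots>u_{2g+1}$. Let
$$S=(-\infty,u_{2g+1}]\cup[u_{2g},u_{2g-1}]\cup\dots\cup[u_2,u_1],\qquad R(\xi)=\prod_i(\xi-u_i)^{1/2},$$
where $R$ is analytic off $S$ and positive for $\xi>u_1$. The components of $S$ are the \emph{bands}, and the $g$ intervals between them are the \emph{gaps}. As in \cite{ffm,kri}, $P_n$ is the unique monic polynomial of degree $n+g$ with
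$$P_n/R=\xi^{n-1/2}+O(\xi^{-3/2}),\qquad \int P_n/R\,d\xi=0\ \text{ over each gap}.$$
The speeds are $v_i=P_m(u_i)/P_0(u_i)$. We set
$$Q=P_m-yP_0,\qquad f=Q/R,\qquad \Phi(\xi)=\re\int_{u_1}^\xi f,\qquad \rho(\xi)=-\im f(\xi+i0).$$
The function $\Phi$ is continuous, harmonic off $S$ and zero on $S$, and
\begin{equation}\label{asym}
\Phi=\re\Big[\frac{\xi^{m+1/2}}{m+1/2}-2y\,\xi^{1/2}\Big]+O(|\xi|^{-1/2}).
\end{equation}
On $S$, its upward normal derivative is $\rho$.

Let $K$ and $\rho_0$ be defined in the same way from $P_0/R$. The polynomial $P_0$ has one zero in each gap, $K>0$ off $S$, and $\rho_0>0$ inside the bands. Since $\rho=\rho_0Q/P_0$, we have the following \emph{sign rule}. If $Q/P_0\sim c(\xi-u_i)^k$ at an edge, then both $\rho$ on the band side and $\Phi$ on the other side have the sign of $c(\xi-u_i)^k$.

An edge is \emph{soft} if $Q(u_i)=0$, that is, if $v_i=y$. Otherwise it is \emph{hard}. We write $\pd_i=\pd/\pd u_i$. The first lemma is standard \cite{kri,PT2}.

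\begin{lem}\label{var}
If $u_i$ is soft, then $\pd_if=0$ at fixed $y$, $\pd_iv_i=Q'(u_i)/(2P_0(u_i))$, and $\pd_iv_j=0$ for every other soft edge $u_j$.
\end{lem}

\begin{proof}
The polynomial $R\,\pd_if=\pd_iQ+Q/(2(\xi-u_i))$ has degree less than $g$ and a zero in each gap, so it vanishes. Evaluate it at the soft edges and differentiate the relations $Q(u_j)=P_0(u_j)(v_j-y)$.
\end{proof}

Consequently, along a smooth family in which each edge is fixed or soft,
\begin{equation}\label{dy}
d\Phi=-K\,dy,\qquad d\rho=-\rho_0\,dy .
\end{equation}
If such edges are differentiable functions of $y$, they solve (\ref{whi}), because $(v_i-y)\,du_i/dy=0$.

The next lemma is our main tool. Zeros are counted with multiplicity.

\begin{lem}\label{count}
Let $g\ge1$ and let $H$ be the number of hard edges. Let $J$ be an open interval, possibly unbounded, that has every hard edge as an endpoint. Then $Q$ has at most $g+H+2$ zeros in $J$. If no zero of $Q$ and no hard edge is negative, it has at most $g+H+1$.
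\end{lem}

\begin{proof}
The rational function $\xi^{1-2m}f^2=1+O(\xi^{-m})$ is not constant. Its logarithmic derivative $L$ is $O(\xi^{-m-1})$ and has simple poles. Apart from the origin, these are the zeros of $Q$, with positive residues, and the hard edges, with negative residues.

Suppose that $Q$ has $Z$ real zeros, and that $L$ has $n$ real poles whose residues show $\ell$ changes of sign. Then $L$ has at most $n+m+g-Z$ poles, so it has at most $n+g-Z-1$ zeros. It also has a zero between any two consecutive real poles whose residues have the same sign. Hence $n-1-\ell\le n+g-Z-1$, that is, $Z\le g+\ell$.

Let $Z_J$ be the number of zeros in $J$, and omit the origin from the list of poles. Each hard edge accounts for at most one change of sign on the side facing $J$. A change on its other side requires a zero of $Q$ on that side. This gives at most $H+Z-Z_J$ changes. Restoring the origin adds at most two, and at most one if there is no negative pole.
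\end{proof}

\subsection{Genus zero}
Let $p(\xi,u)$ be $P_m$ for the single edge $u$. It is the polynomial part of $\xi^m(1-u/\xi)^{1/2}$. Let
\begin{equation}\label{V}
V(\xi,u)=\gamma\int_0^1\big(\xi+\theta^2(u-\xi)\big)^m d\theta .
\end{equation}
Evaluating the beta integrals shows that $(2m+1)V$ is the polynomial part of $\xi^m(1-u/\xi)^{-1/2}$. Hence $(2\sqrt{\xi-u}\,V)_\xi=p/\sqrt{\xi-u}$. An integration by parts in (\ref{V}) gives $2(u-\xi)V_u=\gamma u^m-V$. Therefore
\begin{equation}\label{pV}
p=V+2(\xi-u)V_\xi=\gamma u^m+2(\xi-u)(V_\xi+V_u).
\end{equation}
Away from $\xi=u=0$, the first derivatives of $V$ are positive for odd $m$, and its second derivatives are positive for even $m$. We abbreviate $p(\xi)=p(\xi,1)$.

\begin{lem}\label{plem}
We have $p'(0)<0$, and $p'$ has exactly one positive zero $\kappa$, with $\kappa<1$. It has no negative zero if $m$ is even, and exactly one, $\kappa_-$, if $m$ is odd. These zeros are simple.
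\end{lem}

\begin{proof}
All coefficients of $p$ after the first are negative, and $p'(1)=3V_\xi(1,1)>0$. Descartes' rule gives the statements on $\xi\ge0$. Applying $\xi\pd_\xi-m+\frac12$ to $p/\sqrt{\xi-1}$ gives a function that is $O(\xi^{-3/2})$, so
$$\xi(\xi-1)p'-(m\xi-m+\tfrac12)p=-\gamma/2 .$$
At a negative critical point, this identity and its derivative give $p<0$ and $\xi(\xi-1)p''=mp$. Every such point is thus a nondegenerate maximum, so there is at most one. The sign of $p'$ at $-\infty$ decides whether there is one.
\end{proof}

\subsection{Genus one}
Given $u_1>u_2>u_3$, take $y=v_2$ and write
$$Q=(\xi-u_2)M(\xi),\qquad M_j=M(u_j).$$
The $M_j$ are homogeneous analytic functions of $(u_1,u_2,u_3)$, and
$$M_1,\ M_2,\ M_3\quad\text{have the signs of}\quad v_1-v_2,\ \ \pd_2v_2,\ \ v_3-v_2 .$$
The polynomial $M+y$ is the polynomial part of $\xi^{m-1/2}R/(\xi-u_2)$, and $y$ is fixed by
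$$\int_{u_3}^{u_2}M(\xi)\sqrt{\frac{u_2-\xi}{(u_1-\xi)(\xi-u_3)}}\,d\xi=0 .$$
Thus $M$ changes sign in the gap. This description also gives two limits.

\smallskip
(L1) If $u_2,u_3\to\zeta<u_1$, then $y\to p(\zeta,u_1)$ and $M\to p(\cdot,u_1)-p(\zeta,u_1)$. If $p_\xi(\zeta,u_1)\neq0$, then $M_2$ and $-M_3$ eventually have its sign.

(L2) If $u_1,u_2\to\zeta>u_3$, then $y\to V(\zeta,u_3)$ and $M\to p(\cdot,u_3)-V(\zeta,u_3)$. In particular, $M_1,M_2\to2(\zeta-u_3)V_\xi(\zeta,u_3)$ and $M_3\to V(u_3,u_3)-V(\zeta,u_3)$.
\smallskip

By homogeneity, (L1) and $p'(0)<0$,
\begin{equation}\label{large}
M_2<0<M_3\quad\text{when $u_2,u_3$ are fixed and $u_1$ is large.}
\end{equation}

\begin{lem}\label{cross}
\begin{enumerate}
\item Suppose $M_1>0$. Then $\pd_1M_2<0$ where $M_2=0$, and $\pd_1M_3>0$ where $M_3=0$.
\item For $j=1,3$, the derivative $\pd_2M_j$ has the sign of $-M_2$ where $M_j=0$.
\item Where $M_2=0$, we have $\pd_2M_2=\frac32M'(u_2)$. If this also vanishes, then $\pd_2^2M_2=\frac{15}8M''(u_2)$.
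\end{enumerate}
\end{lem}

\begin{proof}
Here $y=v_2$ varies with the edges. We have
$$\pd_1f=\frac{(\xi-u_2)\,l(\xi)}{(\xi-u_1)R},\qquad l=(\xi-u_1)\pd_1M+\tfrac12M .$$
Since $\pd_1f=O(\xi^{-1/2})$ and its gap integral is zero, $l$ is linear and vanishes in the gap. As $l(u_1)=M_1/2>0$, we get $l(u_3)<0<l(u_2)$. This proves (1).

By Lemma \ref{var}, $\pd_2f=-(\pd_2v_2)P_0/R$, which reads
$$(\xi-u_2)\pd_2M-\tfrac12M=-(\pd_2v_2)P_0 .$$
Setting $\xi=u_j$ proves (2). The first two $\xi$-derivatives at $\xi=u_2$ give
$$\pd_2M_2=\tfrac32M'(u_2)-\pd_2v_2,\qquad \pd_2[M'(u_2)]=\tfrac54M''(u_2).$$
Together with $M_2=2P_0(u_2)\pd_2v_2$, these prove (3).
\end{proof}

We now quote some known facts. Let $\lambda_i$ be the speeds $c_1v_i$ of the case $m=1$, and put $w_i=\lambda_i/2-(u_1+u_2+u_3)$. Then $w_1>0>w_2>w_3$ and $\pd_2\lambda_2>0$; see \cite{lev} and \cite[Section 2]{PT1}. Let $q$ be the mean of $\gamma(\theta_1u_1+\theta_2u_2+\theta_3u_3)^m$ over the simplex $\theta_i>0$, $\sum\theta_i=1$, with weight $(\theta_1\theta_2\theta_3)^{-1/2}$. Denote its derivatives by subscripts. By \cite{tian} and \cite[Section 2]{PT2},
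\begin{equation}\label{q}
v_i=q+w_iq_i,\qquad q_i-q_j=2(u_i-u_j)q_{ij},\qquad \pd_2v_2=\tfrac12(\pd_2\lambda_2)q_2+w_2q_{22}.
\end{equation}

\begin{lem}\label{signs}
\begin{enumerate}
\item Let $m$ be odd. Then $M_1>0$. If $u_1\le0$, then $M_3<0<M_2$.
\item Let $m$ be even. If $M_3\le0$, then $M_1,M_2>0$. If $M_1\le0$, then $M_2<0<M_3$.
\item Suppose $M_3=0$, and write $M=(\xi-u_3)N$. For even $m$, $N$ has exactly one zero in $(-\infty,u_1)$, and it lies in the gap. For odd $m$ it has exactly two, $z_1<z_2$, and at least one lies in the gap. In the latter case $u_3\ge0$ implies $z_1<0$.
\end{enumerate}
\end{lem}

\begin{proof}
For odd $m$ all $q_i$ are positive, so $v_1>q>v_2$. If also $u_1\le0$, all $q_{ij}$ are negative. Then $q_3>q_2$, and (\ref{q}) gives $v_3<v_2$ and $\pd_2v_2>0$. This proves (1).

For even $m$ all $q_{ij}$ are positive, so $q_1>q_2>q_3$. If $v_3\le v_2$, then $|w_3|q_3\ge|w_2|q_2>|w_2|q_3$. Hence $q_3>0$ and $v_1>q>v_2$. Thus $M_3\le0$ implies $M_1>0$. If $M_1\le0$, then $q_2<0$ and so $\pd_2v_2<0$. This proves (2), except for the claim $M_2>0$.

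Now let $M_3=0$. Then $N(u_1)>0$, and $N$ is monic of degree $m-1$ and changes sign in the gap. By Lemma \ref{count} with $H=1$, it has at most two zeros in $(-\infty,u_1)$. Parity determines their number. The last claim of (3) follows from the second bound in Lemma \ref{count}.

Finally, let $m$ be even and $M_3\le0$. Increase $u_1$ until $M_3$ first vanishes, which happens by (\ref{large}). At that point $M_2>0$, by (3). On the way $M_1>0$, so $M_2$ can cross zero only downwards, by Lemma \ref{cross}(1). Hence $M_2>0$ at the start.
\end{proof}

\section{The Minimization Problem}

Let $\alpha=\max(a,b)$, $\beta=\min(a,b)$ and $\sigma=\operatorname{sign}(a-b)$. On $\Omega=\mathbb C\setminus(-\infty,\beta]$ put $\eta=\sqrt{\xi-\beta}$ and
$$\Phi^0=2\re\big[\eta\,(V(\xi,\beta)-y)\big],\qquad
\Gamma(\xi,\zeta)=\log\Big|\frac{\eta(\xi)+\eta(\zeta)}{\eta(\xi)-\eta(\zeta)}\Big|,\qquad U^\nu=\int\Gamma(\cdot,\zeta)\,d\nu(\zeta).$$
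The Lax--Levermore problem for the step (\ref{step}) is to minimize
\begin{equation}\label{mini}
\int (U^\nu-2\sigma\Phi^0)\,d\nu
\end{equation}
over positive measures $\nu$ on $(\beta,\alpha]$. For $a=1$, $b=0$ it is the problem of \cite{PT1,PT2}, up to scaling. The Green energy is positive definite \cite{saf}. Hence a measure of finite energy is the unique minimizer if
\begin{equation}\label{EL}
U^\nu\ge\sigma\Phi^0\ \text{ on }(\beta,\alpha],\qquad U^\nu=\sigma\Phi^0\ \text{ on the support of }\nu .
\end{equation}

We call a configuration \emph{admissible} if its edges lie in $[\beta,\alpha]$ and
$$\sigma\Phi\le0\ \text{ on }[\beta,\alpha],\qquad \sigma\rho\ge0\ \text{ on }S\cap(\beta,\alpha).$$
For such a configuration, take $d\nu=\sigma\rho\,d\xi/\pi$ on $S\cap(\beta,\alpha)$. Then $\sigma\Phi=\sigma\Phi^0-U^\nu$, since the difference is harmonic in $\Omega$ and vanishes on $\pd\Omega$ and at infinity. So (\ref{EL}) holds, and $\nu$ is the minimizer. By the sign rule, every edge in $(\beta,\alpha)$ is a zero of $Q$ of odd order. In particular,
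$$\Pi_y=(\xi-a)(\xi-b)f^2$$
is a monic polynomial of degree $2m+1$. On $(\beta,\alpha)$ it is nonnegative in $S$ and nonpositive outside $S$.

\begin{thm}\label{exist}
For each $y$ there is exactly one admissible configuration. The set $S$ shrinks as $\sigma y$ increases, $\Phi$ is Lipschitz in $y$, and $\Pi_y$ is continuous in $y$. Moreover,
\begin{equation}\label{inS}
\sigma\,(p(\xi,\alpha)-y)\ge0\quad\text{on }S\cap(\beta,\alpha).
\end{equation}
\end{thm}

\begin{proof}
For existence we solve a thin obstacle problem and square the complex gradient, a classical device for such problems (cf.\ \cite{lew}). Minimize $\int|\nabla w|^2$ over the completion of $C_c^\infty(\Omega)$ in the Dirichlet norm, subject to $\Psi:=\sigma\Phi^0+w\le0$ on $(\beta,\alpha)$. The constraint set is closed and convex, and it contains a cutoff of $-\sigma\Phi^0$. So there is a unique minimizer. The function $\Psi$ is even in $\im\xi$, harmonic off $(-\infty,\alpha]$ and subharmonic in $\Omega$. Put $h=2\pd\Psi/\pd\xi$.

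Let $\chi$ be a smooth function supported near a point of $(\beta,\alpha)$, with $\chi(\bar\xi)=\overline{\chi(\xi)}$. Its flow preserves the constraint, and $\Phi^0$ is harmonic there. Varying $\Psi$ along the flow gives $\re\int h^2\,\bar\pd\chi=0$, and the integral is real by symmetry. Every test function is a complex combination of two such $\chi$. By Weyl's lemma, $h^2$ is analytic across $(\beta,\alpha)$.

By reflection, $h^2$ is also analytic across $(-\infty,\beta)$, where it is nonpositive. It is locally integrable, so it has at most simple poles at $a$ and $b$. Odd reflection in the $\eta$-plane shows that $w$ is harmonic and vanishes at $\eta=\infty$. Thus $\sigma h=\xi^{m-1/2}-y\xi^{-1/2}+O(\xi^{-3/2})$, and $h^2$ is rational.

The zeros and poles of $h^2$ of odd order lie in $[\beta,\alpha]$. Taking them as edges, we get $\sigma h=\tilde Q/R$ for a real polynomial $\tilde Q$. So $\Psi$ is continuous, and by minimality it is harmonic wherever it is negative on $(\beta,\alpha)$. It is not harmonic across any part of a band, so $\Psi=0$ on $S$. The gap integrals of $h$ therefore vanish. Hence $\tilde Q=Q$ and $\Psi=\sigma\Phi$, and the configuration is admissible.

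Next let $\Phi_y$ and $\Phi_{y'}$ be admissible, with $\sigma(y'-y)\ge0$. Both $\sigma\Phi_y$ and $\sigma\Phi_{y'}$ are subharmonic in $\Omega$ and nonpositive on $(-\infty,\alpha]$. By (\ref{asym}) and the maximum principle off $S_{y'}$ and off $S_y$,
$$\sigma\Phi_y-2|y'-y|\re\eta\ \le\ \sigma\Phi_{y'}\ \le\ \sigma\Phi_y .$$
This gives uniqueness and the continuity statements. It also shows that $\Phi_y=0$ on $S_{y'}$. Since $\Phi_y$ has finitely many real zeros outside $S_y$, we get $S_{y'}\subset S_y$.

In the same way, $\sigma\Phi_y$ is at most the function $\sigma\Phi$ of the configuration with the single edge $\alpha$ and the same $y$. Comparing normal derivatives on $S_y$ gives (\ref{inS}).
\end{proof}

We will often use the following consequence of continuity. If $\zeta\in(\beta,\alpha)$ and $\Pi_y(\zeta)\ne0$, then $\zeta$ stays inside $S$, or stays outside $S$, under small changes of $y$.

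\begin{lem}\label{zones}
An admissible configuration is either a constant state, with $g=0$ and $u_1\in\{a,b\}$, or of one of the following kinds:
$$\begin{array}{lll}
\zF:&g=0,&\beta<u_1<\alpha,\quad \gamma u_1^m=y;\\
\zG:&g=1,&u_1=\alpha,\quad u_3=\beta,\quad v_2=y;\\
\zA:&g=1,&u_1=\alpha,\quad u_3>\beta,\quad v_2=v_3=y;\\
\zB:&g=1,&u_1<\alpha,\quad u_3=\beta,\quad v_1=v_2=y;\\
\zT:&g=2,&u_1=\alpha,\quad u_5=\beta,\quad v_2=v_3=v_4=y.
\end{array}$$
As $\sigma y$ increases, the kinds that occur do so in the order
\begin{equation}\label{order}
\text{state }\alpha,\qquad\zA,\qquad\text{either $\zF$ or a mixture of $\zG$ and $\zT$},\qquad\zB,\qquad\text{state }\beta .
\end{equation}
On an open interval of kind $\zA$, $\zB$ or $\zT$, the soft edges are analytic and strictly monotone in $y$.
\end{lem}

\begin{proof}
Only $\alpha$ and $\beta$ can be hard. The soft edges and the gaps supply $3g+1-H$ zeros of $Q$. For $g\ge1$, Lemma \ref{count} gives $3g+1-H\le g+H+2$. So $g\le H\le2$, which yields the list. The order follows because $u_1$ and $u_{2g+1}$ do not increase with $\sigma y$.

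For the kinds $\zA$, $\zB$ and $\zT$ we have $g=H$, and there is room for only one more zero. The soft edges have odd order, so they are simple zeros of $Q$ and of $\Pi_y$. They are therefore continuous in $y$. By Lemma \ref{var}, the equations $v_i=y$ have a diagonal, invertible Jacobian, and the implicit function theorem applies.
\end{proof}

A \emph{zone} is a maximal interval of $y$ of one of these five kinds. An $\zF$ zone is a rarefaction fan, a $\zG$ zone is a Gurevich--Pitaevskii wave, and a $\zT$ zone has two phases. The matching of adjacent zones is expressed by the continuity of $\Pi_y$. We call the family of admissible configurations \emph{the Whitham solution}.

It remains to decide which zones occur. A configuration with one edge $u\in[\beta,\alpha]$ is admissible if and only if
\begin{equation}\label{g0}
\sigma(p(\xi,u)-y)\ge0\ \text{ on }(\beta,u),\qquad \sigma(V(\xi,u)-y)\le0\ \text{ on }(u,\alpha).
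\end{equation}
So the state $a$ occupies $y\le y_-$ and the state $b$ occupies $y\ge y_+$, where
\begin{equation}\label{edges}
(y_-,y_+)=\begin{cases}\big(\min p(\cdot,a),\ \max V(\cdot,b)\big),&a>b,\\ \big(\min V(\cdot,a),\ \max p(\cdot,b)\big),&a<b,\end{cases}
\end{equation}
and the extrema are taken over $[\beta,\alpha]$.

If $\sigma V_\xi\le0$ on $[\beta,\alpha]^2$, then (\ref{pV}) shows that (\ref{g0}) holds for every $u$, with $y=\gamma u^m$. Hence
\begin{equation}\label{fan}
\text{the solution is a single fan if }\ \begin{cases}a<b,&m\text{ odd},\\ 0\le a<b\ \text{ or }\ b<a\le0,&m\text{ even}.\end{cases}
\end{equation}

For $g=1$ we have two tests.

\begin{lem}\label{test}
Let $g=1$, with edges in $[\beta,\alpha]$. Suppose that $Q$ has a simple zero at $u_2$ and only one zero in the gap, that $\sigma Q/P_0\ge0$ on $S\cap(\beta,\alpha)$, and that $\sigma Q\le0$ on $(u_1,\alpha)$. Then the configuration is admissible.
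\end{lem}

\begin{proof}
Only the sign of $\Phi$ in the gap needs checking. There $\Phi$ vanishes at both ends and has one critical point, so it has one sign. The sign rule at $u_2$ gives $\sigma\Phi<0$.
\end{proof}

The second test integrates along a family of nested supports, as in \cite{buy}.

\begin{lem}\label{GP}
Let $u_1=\alpha$, $u_3=\beta$, $y=v_2$ and $\beta\le u'<u''\le\alpha$. Suppose that $\sigma M_2>0$ for all but finitely many $u_2\in(u',u'')$.
\begin{enumerate}
\item If $u'=\beta$, then $\sigma\Phi<0$ in the gap for each $u_2\in(u',u'')$.
\item Suppose that $u'=\beta$ or $u_2=u'$ is admissible, and that $u''=\alpha$ or $u_2=u''$ is admissible. Then every $u_2\in(u',u'')$ is admissible. This family adjoins the state $\alpha$ if $u'=\beta$, and the state $\beta$ if $u''=\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The quantity $\sigma y$ increases strictly with $u_2$. Fix $\xi\in(\beta,\alpha)$ and apply (\ref{dy}). While $\xi$ is in the gap, $\sigma\Phi(\xi)$ decreases strictly. It starts from zero at $u_2=\xi$, or from a nonpositive value at $u_2=u'$. While $\xi$ is in the band, $\sigma\rho(\xi)$ decreases. It ends at zero when $u_2=\xi$, or at a nonnegative value when $u_2=u''$. The last claim follows from (L1), (L2) and the continuity of $\Pi_y$.
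\end{proof}

The problem is invariant under $(a,b,y)\mapsto(ca,cb,c^my)$ for $c>0$. In the proofs below we therefore take $|a|=1$ when $a\ne0$.

\section{Self-Similar Solutions for Even $m$}

Define $\kappa_1$, $\kappa_2$ and $\kappa_3$ by the polynomial equations
\begin{equation}\label{kappas}
\frac{V(1,\kappa_1)-V(\kappa_1,\kappa_1)}{1-\kappa_1}=0,\qquad V_\xi(\kappa_2,-1)=0,\qquad (V_\xi+V_u)(-1,\kappa_3)=0 .
\end{equation}
The first expression equals $\int_0^1V_\xi(\kappa_1+\theta(1-\kappa_1),\kappa_1)\,d\theta$. Since the second derivatives of $V$ are positive, each of the three polynomials is strictly increasing and has one real root. Evaluation at $0$ gives $\kappa_1<0<\kappa_2$.

The integrals of $(1-2\theta^2)^{m-1}$ over $(0,1)$ against $d\theta$ and $(1-\theta^2)d\theta$ are positive, because both measures have decreasing densities in the variable $\theta^2$. Evaluation at $1$ therefore gives $\kappa_2<1<\kappa_3$.

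\begin{thm}\label{even}
Let $m$ be even. Between the constant states given by (\ref{edges}), the Whitham solution consists of the following zones, listed from left to right.
$$\begin{array}{lll@{\qquad\qquad}lll}
&a>0&&&a<0&\\[2pt]
\mathrm{I}&\kappa a\le b<a&\zG&\mathrm{V}&a<b\le\kappa_2|a|&\zG\\
\mathrm{II}&\kappa_1a<b<\kappa a&\zA\,\zG&\mathrm{VI}&\kappa_2|a|<b<\kappa_3|a|&\zB\,\zG\\
\mathrm{III}&b=\kappa_1a&\zA&\mathrm{VII}&b=\kappa_3|a|&\zB\\
\mathrm{IV}&b<\kappa_1a&\zA\,\zF&\mathrm{VIII}&b>\kappa_3|a|&\zB\,\zF
\end{array}$$
Every other step gives a single fan. Inside each zone the edges are analytic in $y$ and solve (\ref{whi}).
\end{thm}

For $m=2$ one finds $(\kappa,\kappa_1,\kappa_2,\kappa_3)=(\frac14,-\frac23,\frac14,2)$, which is the classification of \cite{PT1}. The steps not in the table are covered by (\ref{fan}). We treat the eight types in pairs.

\subsection{Types I and II: $a=1$, $\kappa_1<b<1$}
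Fix $u_1=1$ and $u_3=b$, and vary $u_2$. By Lemmas \ref{cross}(2) and \ref{signs}(2), $M_3$ crosses zero only downwards, and $M_2>0$ wherever $M_3\le0$. By (L2), $M_3<0$ near $u_2=1$.

If $b>\kappa$, then $M_3<0$ near $u_2=b$ by (L1), and hence everywhere. By continuity, $M_3\le0$ if $b=\kappa$. Lemma \ref{GP} gives Type I.

If $b<\kappa$, then $M_3>0$ near $u_2=b$, so $M_3$ has exactly one zero $u^*$. By Lemmas \ref{signs}(3) and \ref{test}, every configuration with $u_1=1$, $u_3\ge b$ and $M_3=0$ is admissible. Lemma \ref{GP} then gives a $\zG$ zone with $u^*\le u_2<1$.

At $u^*$ we have $N(u_3)<0<N(u_2)$, so $\pd_3v_3<0<\pd_2v_2$ by Lemma \ref{var}. For slightly smaller $y$, the equations $v_2=v_3=y$ thus have a solution with $u_3>b$. It is admissible and of kind $\zA$. The order (\ref{order}) gives Type II.

\subsection{Types III and IV: $a=1$, $b\le\kappa_1$}
Consider a single edge $u\in[b,1)$, with $y=\gamma u^m$. By convexity of $V(\cdot,u)$, the second condition in (\ref{g0}) holds exactly when $u\le\kappa_1$. The first then holds by (\ref{pV}), since $V_\xi<0$ for $\xi<u<0$.

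So for $b<\kappa_1$ the $\zF$ zone is $b<u\le\kappa_1$. By (\ref{order}) and continuity, it is separated from the state $a$ by an $\zA$ zone, in which $u_3>\kappa_1$. This is Type IV. The same configurations of kind $\zA$ are admissible for $b=\kappa_1$, and the state $b$ then begins at $y=\gamma\kappa_1^m$. This is Type III.

\subsection{Types V and VI: $a=-1$, $-1<b<\kappa_3$}
Now $\sigma=-1$. Fix $u_1=b$ and $u_3=-1$, and vary $u_2$. By Lemmas \ref{cross}(2) and \ref{signs}(2), $M_1$ crosses zero only upwards, and $M_2<0$ wherever $M_1\le0$. By (L1), (L2) and (\ref{pV}), the limits of $M_1$ at $u_2=-1$ and $u_2=b$ have the signs of $b-\kappa_3$ and $b-\kappa_2$.

Thus $M_1<0$ everywhere if $b<\kappa_2$, and $M_1\le0$ if $b=\kappa_2$. Lemma \ref{GP} gives Type V.

If $b>\kappa_2$, then $M_1$ has exactly one zero $u^*$. Consider any configuration with $u_3=-1$, $u_1\le b$ and $M_1=0$. The monic polynomial $M/(\xi-u_1)$ is negative at $u_3$ and positive at $u_2$. By Lemma \ref{count} it has at most two zeros in $(u_3,\infty)$, so it has exactly one. Hence the configuration is admissible by Lemma \ref{test}, and $\pd_2v_2<0<\pd_1v_1$.

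Lemma \ref{GP} gives a $\zG$ zone with $-1<u_2\le u^*$. For $y$ slightly below its value at $u^*$, the equations $v_1=v_2=y$ have an admissible solution with $u_1<b$. The order (\ref{order}) gives Type VI.

\subsection{Types VII and VIII: $a=-1$, $b\ge\kappa_3$}
Consider a single edge $u\in(-1,b]$, with $y=\gamma u^m$. By the second formula in (\ref{pV}), the first condition in (\ref{g0}) holds exactly when $u\ge\kappa_3$. The second then holds since $V_\xi>0$ for $\xi>u>0$.

So for $b>\kappa_3$ the $\zF$ zone is $\kappa_3\le u<b$. It is separated from the state $a$ by a $\zB$ zone, in which $u_1<\kappa_3$. The same $\zB$ zone serves for $b=\kappa_3$. This completes the proof of Theorem \ref{even}. \qed

\section{Self-Similar Solutions for Odd $m$}

By Lemma \ref{plem}, there is exactly one negative number $\tau_2$ with
$$p(\tau_2)=p(\kappa),$$
and $\tau_2<\kappa_-$.

\begin{thm}\label{odd}
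Let $m\ge3$ be odd. The Whitham solution is a single fan if $a<b$, and a single $\zG$ zone if $b<a\le0$. There are numbers $\tau_1$ and $\tau_3$, depending only on $m$, with $\tau_1<\tau_2<\tau_3<0$, such that for $a>0$ and $b<a$ the zones are as follows, from left to right.
$$\begin{array}{ll@{\qquad\qquad}ll}
\kappa\le b/a<1&\zG&b/a=\tau_2&\zT\,\zG\\
\tau_3\le b/a<\kappa&\zA\,\zG&\tau_1<b/a<\tau_2&\zG\,\zT\,\zG\\
\tau_2<b/a<\tau_3&\zA\,\zT\,\zG&b/a\le\tau_1&\zG
\end{array}$$
Inside each zone with $g\ge1$, the edges are analytic in $y$ and solve (\ref{whi}). The only exception is one value of $y$ when $a>0$ and $b=\tau_1a$, at which $u_2$ has infinite slope.
\end{thm}

For $m=3$ we have $p=\xi^3-\frac12\xi^2-\frac18\xi-\frac1{16}$, so $\kappa=(2+\sqrt{10})/12$ and $\tau_2=\frac12-2\kappa=(1-\sqrt{10})/6$. This gives the example of the introduction. The numbers $\tau_1$ and $\tau_3$ are defined by the one-phase speeds, in (\ref{tau1}) and Lemma \ref{curve}.

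The case $a<b$ is (\ref{fan}). The case $b<a\le0$ follows from Lemmas \ref{signs}(1) and \ref{GP}. From now on $a=1>b$. The kind $\zF$ is excluded by (\ref{g0}), since $V_\xi>0$, and the kind $\zB$ is excluded since $M_1>0$. The rest of the proof is based on three lemmas.

\begin{lem}\label{W}
There is a continuous function $W(u,b)>\max(u,0)$, defined for $u>b$ and homogeneous of degree one, such that at the point $(u_1,u,b)$
$$M_3<0<M_2\iff u_1<W,\qquad\quad M_3\le0\le M_2\iff u_1\le W .$$
It satisfies
\begin{equation}\label{qc}
W(u,b)<\max\{W(u',b),W(u'',b)\}\qquad\text{for }b<u'<u<u''.
\end{equation}
If $M_3=0$ at $u_1=W(u,b)$, then $W(\cdot,b)$ is strictly increasing near $u$. For $b\ge0$ this is so for every $u$.
\end{lem}

\begin{proof}
By (L2), $M_3<0<M_2$ when $u_1$ is close to $u$. By (\ref{large}) and Lemma \ref{cross}(1), $M_2$ and $M_3$ each have exactly one zero in $u_1>u$, and it is simple. Call these zeros $W_2$ and $W_3$. They are analytic in $(u,b)$, and they are positive by Lemma \ref{signs}(1). Put $W=\min(W_2,W_3)$. We examine three cases at $u_1=W$, using Lemma \ref{cross}. Primes on $W_j$ denote derivatives in $u$.

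If $W_3<W_2$, then $M_2>0$. So $\pd_2M_3<0<\pd_1M_3$, and $W_3'>0$.

If $W_3=W_2$, then $W_3'=0$. In Lemma \ref{signs}(3) we must have $z_2=u$, so $M'(u)>0$ and $W_2'>0$. Thus $W=W_2$ just to the left of $u$, and the first case applies just to the right. Again $W$ is strictly increasing.

Suppose that $W_2<W_3$ and $W_2'=0$. Then $M(u)=M'(u)=0$ and $M_3<0<M_1$. The number of zeros of $M$ in $(b,u_1)$ is odd, and it is at most four by Lemma \ref{count}. So there is one in the gap, a double zero at $u$, and no other. Hence $M''(u)>0$, which gives $W_2''>0$.

In no case does $W(\cdot,b)$ have a local maximum, even a non-strict one. This proves (\ref{qc}). If $b\ge0$, then $z_1<0$ at $u_1=W_3$. So $z_2$ is in the gap, $M_2>0$, and the first case holds.
\end{proof}

Let $\omega=\inf_uW(u,-1)$. For $0<u_1<1/|\kappa_-|$ we have $p_\xi(-1,u_1)>0$, so (L1) gives
\begin{equation}\label{liminf}
\liminf_{u\downarrow-1}W(u,-1)\ge1/|\kappa_-| .
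\end{equation}
Since also $W>\max(u,0)$, we have $\omega>0$. We define
\begin{equation}\label{tau1}
\tau_1=-1/\omega .
\end{equation}
By homogeneity, a negative $b$ satisfies $W(\cdot,b)\ge1$ if and only if $b\le\tau_1$.

\begin{lem}\label{curve}
The equations $u_1=1$, $v_2=v_3=y$ have a continuous solution on an interval $p(\kappa)<y\le y_1$, along which $u_3$ decreases strictly from $\kappa$ and $z_1$ increases strictly from $\tau_2$. At $y_1$ they take a common value $\tau_3\in(\tau_2,0)$. A point of this curve is admissible if $z_1\le b\le u_3$, and it is not admissible if $b<z_1<u_3$.
\end{lem}

\begin{proof}
Consider any solution with $z_1\le u_3$. By Lemma \ref{signs}(3), $z_2$ is in the gap. So $Q/P_0$ is negative to the left of $z_1$ and nonnegative on the rest of $S$. With Lemma \ref{test}, this proves the statements on admissibility.

If $z_1<u_3$, then $\pd_3v_3<0<\pd_2v_2$ by Lemma \ref{var}. The solution then continues uniquely and analytically in $y$, with $u_2$ increasing and $u_3$ decreasing. Also $z_1$ increases, because $\rho'(z_1)>0$ and $\pd_y\rho<0$ by (\ref{dy}).

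To start the curve, take $b=u_3=0$. By (L1) and (L2), $M_3$ vanishes for some $u_2\in(0,1)$, and there $z_1<0$. Call the corresponding speed $y_0$. For $y$ slightly below $y_0$, the continuation is admissible for $b=0$ and of kind $\zA$. By (\ref{order}) and (\ref{edges}), this $\zA$ zone is the interval $p(\kappa)<y<y_0$. In it $z_1<0<u_3$.

As $y\downarrow p(\kappa)$, the zeros $z_1$ and $u_3$ of $\Pi_y$ converge monotonically to zeros of $\xi\,(p(\xi)-p(\kappa))^2$. The first limit is negative and the second is positive, so they are $\tau_2$ and $\kappa$.

Now continue beyond $y_0$ for as long as $z_1<u_3$. The edge $u_3$ is bounded below by $\tau_2$. The edge $u_2$ cannot tend to $1$, because $M_3$ would have a negative limit by (L2). So the curve converges to a point with distinct edges, at which $z_1=u_3<0$.
\end{proof}

\begin{lem}\label{after}
A $\zT$ zone is followed by a $\zG$ zone with $M_2>0$, and then by the state $b$. In particular, there is at most one $\zT$ zone.
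\end{lem}

\begin{proof}
A $\zT$ zone is open, because bands and gaps persist and $g\le2$. Let $y$ increase to its right endpoint $y_2$. The middle bands are nested, so they have a common point $\zeta\in(b,1)$, and $\Phi(\zeta)=0$ at $y_2$. The configuration at $y_2$ is not the state $b$, since that would require $V(\zeta,b)=y_2\ge V(1,b)$. So it is of kind $\zG$, with $u_2=u^*$, say. Its gap contains both earlier gaps, and hence contains $\zeta$.

The function $\Phi\le0$ vanishes at $b$, $\zeta$ and $u^*$. So $M$ has three zeros in the gap. This rules out $M_3=0$, by Lemma \ref{signs}(3), and the sign rule then gives $M_3<0$. Since $M_1>0$, Lemma \ref{count} and parity show that $M$ has no other zero in $(b,1)$. Thus $M_2>0$ and $W(u^*,b)>1$.

Suppose that $W(\cdot,b)\ge1$ on $(b,u^*)$. By (\ref{qc}), equality holds at most once, so Lemma \ref{GP}(1) gives $\Phi(\zeta)<0$, a contradiction. Hence $W<1$ somewhere to the left of $u^*$. By (\ref{qc}), $W>1$ on $(u^*,1)$, and Lemma \ref{GP}(2) applies.
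\end{proof}

We now go through the table of Theorem \ref{odd}.

\subsection{The case $\kappa\le b<1$}
If $b>\kappa$, then $W>1$ near $u=b$ by (L1). Since $W$ is strictly increasing, $W>1$ everywhere. For $b=\kappa$, continuity gives $W\ge1$, and so again $W>1$. Lemma \ref{GP} gives a single $\zG$ zone.

\subsection{The case $\tau_3\le b<\kappa$}
The curve of Lemma \ref{curve} gives an $\zA$ zone, which ends when $u_3=b$ and $u_2=u^*$, say. There $M_3=0<M_2$. So $W(u^*,b)=1$, and $W$ is increasing near $u^*$. By (\ref{qc}), $W>1$ on $(u^*,1)$, and Lemma \ref{GP} gives the $\zG$ zone.

\subsection{The case $\tau_2<b<\tau_3$}
The curve gives an $\zA$ zone up to the value of $y$ at which $z_1=b<u_3$. For slightly larger $y$, the simple zeros $u_2$ and $u_3$ of $\Pi_y$ persist as the ends of a gap. If $g=1$, the configuration is of kind $\zA$, and it lies on the curve by local uniqueness. But there $b<z_1<u_3$, which is not admissible. So $g=2$, and Lemma \ref{after} gives the rest.

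\subsection{The case $b=\tau_2$}
Here $y_-=p(b)=p(\kappa)$. Fix one point in $(b,\kappa)$ and one in $(\kappa,1)$. Both remain in $S$ for $y$ slightly above $y_-$. By (\ref{inS}), neither $\kappa$ nor the points just to the right of $b$ belong to $S$. So $g=2$, and Lemma \ref{after} gives the rest.

\subsection{The case $b\le\tau_1$}
We have $W\ge1$. Equality is possible only if $b=\tau_1$, and then at most once, by (\ref{qc}). Lemma \ref{GP} gives a single $\zG$ zone. Comparison with the previous case shows that $\tau_1<\tau_2$.

It follows that $\omega<1/|\kappa_-|$, so the infimum $\omega$ is attained, by (\ref{liminf}). At the minimum $W$ is not increasing, so $M_2=0$ there. This is the point of infinite slope for $b=\tau_1$.

\subsection{The case $\tau_1<b<\tau_2$}
The only zero of $p-p(b)$ in $[b,1]$ is a simple one at $b$. Take $u_1=1$, $u_3=b$ and $u_2$ close to $b$. By (L1), $M$ has only one zero in $[b,1]$, so the configuration is admissible by Lemma \ref{test}. Thus a $\zG$ zone begins at $y_-=p(b)$.

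In this zone $u_2$ increases with $y$. It cannot jump, since $\Pi_y$ would then vanish on an interval. For the same reason it tends to $1$ if the zone reaches $y_+$. Throughout the zone $M_2\ge0$ by monotonicity and $M_3\le0$ by the sign rule, so $W(u_2,b)\ge1$.

Since $b>\tau_1$, we have $W(u,b)<1$ for some $u$, and necessarily $u<1$. So the zone ends before $u_2$ reaches this $u$, and (\ref{qc}) gives $W>1$ in its interior. By (\ref{order}) a $\zT$ zone follows, and Lemma \ref{after} gives the rest. This completes the proof of Theorem \ref{odd}. \qed

\section{The Zero Dispersion Limit}

The mean value $\bar u(y)$ of the Whitham solution is defined by
$$P_0/R=\xi^{-1/2}+\tfrac12\bar u\,\xi^{-3/2}+O(\xi^{-5/2}).$$
It equals $u_1$ when $g=0$.

\begin{thm}\label{limit}
Let $u(x,t)$, $t\ge0$, be a smooth real solution of (\ref{hier}) with $\epsilon=1$. Suppose that $u-a$ and $u-b$, with all derivatives, decay faster than any power as $x\to-\infty$ and $x\to+\infty$ respectively, locally uniformly in $t$. Then the solutions $u(x/\epsilon,t/\epsilon)$ of (\ref{hier}) are uniformly bounded. For each $t>0$ they converge weak-$*$ in $L^\infty(\mathbb R)$ to $\bar u(x/(c_mt))$ as $\epsilon\to0$.
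\end{thm}

The initial values $u(x/\epsilon,0)$ converge to the step (\ref{step}). The theorem takes the solution $u$ as given. We do not address its existence, which is proved for $m=1$ in \cite{egt}.

Equation (\ref{hier}) is invariant under $(x,t)\mapsto(-x,-t)$, which preserves $y$. We may therefore assume that $\alpha$ is the left value, that $\beta$ is the right value, and that $\sigma t\to+\infty$. Put $s=c_m|t|/2$ and $x=c_myt$.

The Lax pair is
$$\psi_{xx}+u\psi=\xi\psi,\qquad \psi_t=\tfrac12Y_x\psi-Y\psi_x ,$$
where $Y$ is a polynomial in $\xi,u,u_x,\dots$ that equals $c_mV(\xi,u)$ for constant $u$ \cite{gh}. Let $\psi$ be its Jost solution with $\psi\sim e^\Theta$ as $x\to+\infty$, where $\Theta=\eta\,(c_mV(\xi,\beta)t-x)$. Note that $\re\Theta=s\sigma\Phi^0$. Let $\psi_-$ be the corresponding solution at $-\infty$. The Wronskian $\mathcal W=\psi\psi_{-,x}-\psi_x\psi_-$ does not depend on $x$ or $t$. Put $\phi=\psi_-/\mathcal W$. Then $D=\psi\phi$ is the diagonal of the kernel of $(\xi-\pd_x^2-u)^{-1}$.

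We use the following standard facts of step-like scattering \cite{eglt,egt} and Sturm theory.

\smallskip
(S1) The function $\phi$ is meromorphic off $(-\infty,\alpha]$. Its poles lie among finitely many fixed eigenvalues in an interval $(\alpha,\Lambda)$. It is continuous up to the cut, except that it may grow like $|\xi-\alpha|^{-1/2}$ at $\alpha$.

(S2) The function $\psi e^{-\Theta}$ is analytic for $\re\eta>0$, continuous for $\re\eta\ge0$, and tends to $1$ at infinity. On the boundary it can vanish only at $\eta=0$, and only to first order. Its zeros $\xi_1,\dots,\xi_n$ in $\Omega$ lie in $(\beta,\Lambda)$, and boundedly many of them exceed $\alpha$. Their number $n$ is the number of zeros in $(x,\infty)$ of $\psi$ at $\xi=\beta$.

(S3) For $\xi<\beta$ we have $2\eta\phi=\bar\psi+r\psi$. The coefficient $r$ does not depend on $x$ or $t$ and decays rapidly. Also $|r|<1$, and $1-|r|$ is comparable to $|\eta|$ near $\beta$.

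(S4) On $(\beta,\alpha)$, $\psi$ is real and $\im\phi(\xi+i0)=-c(\xi)\psi$, where $c=\sqrt{\alpha-\xi}/|\mathcal W|^2$ is positive, continuous and $O((\alpha-\xi)^{-1/2})$.
\smallskip

The first lemma uses trace formulas of the kind developed in \cite{gs}.

\begin{lem}\label{bounds}
All $x$-derivatives of $u$ are bounded uniformly in $x$ and $t$, and $n=O(1+|x|+|t|)$. The function $\log|2\eta D|$ is bounded, uniformly in $x$ and $t$, in $L^4$ of each horizontal line and on compact sets disjoint from $(-\infty,\Lambda]$.
\end{lem}

\begin{proof}
In the upper half plane $\im D<0$, and $2\eta D\to1$ at infinity. Hence
$$\log(2\eta D)=\int\frac{\chi(\zeta)}{\xi-\zeta}\,d\zeta,\qquad \chi(\zeta)=-\frac1\pi\arg(2\eta D)(\zeta+i0).$$
Here $|\chi|\le1$, and $\chi=0$ for $\zeta>\Lambda$. For $\zeta<\beta$, (S3) gives
\begin{equation}\label{D}
2\eta D=|\psi|^2(1+r\psi/\bar\psi),
\end{equation}
so $|\chi|\le|r|$ there. The bounds on $\log|2\eta D|$ follow, the first by M. Riesz's theorem.

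Each moment of $\chi$ is also uniformly bounded. By the large $\xi$ expansion of $D$ \cite{gh}, the $k$-th moment is a nonzero multiple of $\pd_x^{2k}u$ plus a polynomial in derivatives of order at most $2k-2$. Induction and Landau's interpolation inequality bound all derivatives of $u$.

The Lax pair at $\xi=\beta$ thus has bounded coefficients. So the Pr\"ufer angle of $\psi$ is uniformly Lipschitz in $(x,t)$. It has a fixed limit as $x\to+\infty$, and the bound on $n$ follows.
\end{proof}

\begin{lem}\label{conv}
For fixed $y$ and $\xi>\Lambda$, we have $s^{-1}\log\psi\to\sigma\Phi_y(\xi)$ as $s\to\infty$.
\end{lem}

\begin{proof}
By (S2) and the Poisson--Jensen formula in the $\eta$-plane,
$$\log|\psi|=s\sigma\Phi^0-\sum_j\Gamma(\cdot,\xi_j)+E ,$$
where $E$ is the Poisson integral of the boundary values of $\log|\psi|$. Harmonic measure on $(-\infty,\beta)$ has a density in $L^{4/3}$. By (\ref{D}), (S3) and Lemma \ref{bounds}, $E$ is therefore uniformly bounded on compact subsets of $\Omega$.

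The measures $s^{-1}\sum\delta_{\xi_j}$ have bounded mass. Take a convergent subsequence, and let $\nu$ be the part of the limit on $(\beta,\alpha]$. Mass at $\beta$ has no effect, since $\Gamma(\cdot,\beta)=0$. Then
$$s^{-1}\log|\psi|\to\Psi:=\sigma\Phi^0-U^\nu$$
pointwise off $(-\infty,\Lambda]$, in $L^1_{\rm loc}(\Omega)$, and in $L^1_{\rm loc}(\beta,\infty)$. It suffices to show that $\nu$ satisfies (\ref{EL}). Indeed, its energy is then finite, so it is the minimizer and $\Psi=\sigma\Phi_y$.

By (S4), $c\,\psi^2\le|D|$ on $(\beta,\alpha)$. So $\Psi\le0$ almost everywhere on this interval, by Lemma \ref{bounds}. The value of a logarithmic potential at a point is the limit of its averages over adjacent intervals. Hence $\Psi\le0$ on all of $(\beta,\alpha]$.

Suppose that $\Psi(\zeta_0)<0$ for some $\zeta_0\in(\beta,\alpha]$. By upper semicontinuity and Hartogs' lemma, there are $\delta>0$ and a small disc $\Delta$ about $\zeta_0$, free of eigenvalues, on which $|\psi|\le e^{-\delta s}$ for large $s$. Put
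$$C(\xi)=\frac1\pi\int_{\Delta\cap(\beta,\alpha)}\frac{c(\zeta)\psi(\zeta)}{\xi-\zeta}\,d\zeta .$$
By (S1) and (S4), $\phi-C$ is analytic in $\Delta$. Moreover, $C\to0$ in $L^1(\Delta)$ and pointwise off the real axis.

Since $\phi=D/\psi$, the functions $s^{-1}\log|\phi|$ are bounded in $L^1(\Delta)$ and tend to $-\Psi\ge\delta$ off the axis. So the subharmonic functions $s^{-1}\log|\phi-C|$ are locally bounded above and tend to $-\Psi$ almost everywhere. Thus both $\Psi$ and $-\Psi$ are subharmonic in $\Delta$ as distributions, and $\nu(\Delta)=0$. This proves (\ref{EL}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
For large real $\xi$, the function $k=\psi_x/\psi+\sqrt\xi$ satisfies $k_x=2\sqrt\xi\,k-k^2-u$ and tends to $\sqrt\xi-\eta$ as $x\to+\infty$. The interval $|k|\le\xi^{-1/2}\sup|u|$ contains this limit in its interior and is invariant for decreasing $x$. By Lemma \ref{bounds},
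$$k(x)=\int_x^\infty e^{-2\sqrt\xi(x'-x)}(u+k^2)\,dx'=\frac{u}{2\sqrt\xi}+O(\xi^{-1})$$
uniformly in $x$ and $t$. Integrating between two rays $y'<y''$ and using Lemma \ref{conv}, we obtain
$$\Phi_{y''}(\xi)-\Phi_{y'}(\xi)=\int_{y'}^{y''}\Big(-2\sqrt\xi+\frac{u(c_myt,t)}{\sqrt\xi}\Big)dy+O(\xi^{-1})+o(1)\qquad(s\to\infty).$$
By Theorems \ref{even} and \ref{odd} and by (\ref{dy}), $\pd_y\Phi_y=-K$ for all but finitely many $y$. Since $\Phi_y$ is Lipschitz in $y$, the left side is $-\int_{y'}^{y''}K\,dy$. Also $K=2\sqrt\xi-\bar u/\sqrt\xi+O(\xi^{-3/2})$, uniformly in $y$. Letting first $s\to\infty$ and then $\xi\to\infty$ gives
$$\int_{y'}^{y''}u(c_myt,t)\,dy\to\int_{y'}^{y''}\bar u(y)\,dy .$$
As $u$ is bounded, this is the asserted weak-$*$ convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{buy} V.S. Buyarov and E.A. Rakhmanov, ``Families of Equilibrium Measures in an External Field on the Real Axis'', Sb. Math. 190 (1999), 791-802.

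\bibitem{egkt} I. Egorova, Z. Gladka, V. Kotlyarov and G. Teschl, ``Long-Time Asymptotics for the Korteweg-de Vries Equation with Steplike Initial Data'', Nonlinearity 26 (2013), 1839-1864.

\bibitem{eglt} I. Egorova, Z. Gladka, T.L. Lange and G. Teschl, ``Inverse Scattering Theory for Schr\"odinger Operators with Steplike Potentials'', arXiv:1510.01835 (2015).

\bibitem{egt} I. Egorova, K. Grunert and G. Teschl, ``On the Cauchy Problem for the Korteweg-de Vries Equation with Steplike Finite-Gap Initial Data I. Schwartz-Type Perturbations'', Nonlinearity 22 (2009), 1431-1457.

\bibitem{ffm} H. Flaschka, M.G. Forest and D.W. McLaughlin, ``Multiphase Averaging and the Inverse Spectral Solution of the Korteweg-de Vries Equation'', Comm. Pure Appl. Math. 33 (1980), 739-784.

\bibitem{gh} F. Gesztesy and H. Holden, {\em Soliton Equations and Their Algebro-Geometric Solutions}, Vol. I, Cambridge University Press, 2003.

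\bibitem{gs} F. Gesztesy and B. Simon, ``The Xi Function'', Acta Math. 176 (1996), 49-71.

\bibitem{gra} T. Grava, ``From the Solution of the Tsarev System to the Solution of the Whitham Equations'', arXiv:nlin/0007016 (2000).

\bibitem{gur} A.V. Gurevich and L.P. Pitaevskii, ``Non-stationary Structure of a Collisionless Shock Wave'', Soviet Phys. JETP 38 (1974), 291-297.

\bibitem{kri} I.M. Krichever, ``The Method of Averaging for Two-dimensional `Integrable' Equations'', Functional Anal. Appl. 22 (1988), 200-213.

\bibitem{lax} P.D. Lax and C.D. Levermore, ``The Small Dispersion Limit of the Korteweg-de Vries Equation I, II, III'', Comm. Pure Appl. Math. 36 (1983), 253-290, 571-593, 809-830.

\bibitem{lev} C.D. Levermore, ``The Hyperbolic Nature of the Zero Dispersion KdV Limit'', Comm. P.D.E. 13 (1988), 495-514.

\bibitem{lew} H. Lewy, ``On the Coincidence Set in Variational Inequalities'', J. Differential Geom. 6 (1972), 497-501.

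\bibitem{PT1} V.U. Pierce and F.-R. Tian, ``Self-Similar Solutions of the Non-Strictly Hyperbolic Whitham Equations'', arXiv:nlin/0607061 (2006).

\bibitem{PT2} V.U. Pierce and F.-R. Tian, ``Self-Similar Solutions of the Non-Strictly Hyperbolic Whitham Equations for the KdV Hierarchy'', arXiv:0704.2527 (2007).

\bibitem{saf} E.B. Saff and V. Totik, {\em Logarithmic Potentials with External Fields}, Springer-Verlag, 1997.

\bibitem{tian} F.-R. Tian, ``The Whitham Type Equations and Linear Overdetermined Systems of Euler-Poisson-Darboux Type'', Duke Math. J. 74 (1994), 203-221.

\end{thebibliography}

\end{document}
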